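# Exponential Relaxation of Machine-learning-assisted Monte Carlo with One Hidden Layer for a Mean-Field Spin Glass Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-size behavior of Monte Carlo with proposals from a one-hidden-layer autoregressive network, for the antiferromagnetic Ising model on a random 3-regular graph. Recent simulations with $4N$ hidden units and breadth-first spin ordering found a relaxation time growing as $N^{0.75}$, given a training set of size $N^{1.47}$. We prove that no such power law persists. For ReLU units, the best relaxation time over all real weights is $e^{\Theta(N)}$ at every positive temperature, so no training set or optimizer achieves polynomial relaxation. For tanh, softplus and other standard smooth units with polynomially bounded weights, it is at least $\exp(N/\mathrm{polylog}\,N)$. Even $N^{1+\delta}$ hidden units leave a stretched-exponential relaxation time, for some $\delta>0$. A high-temperature construction shows that the form of this tradeoff between width and time is optimal.

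## 1 Introduction

Local Markov-chain Monte Carlo equilibrates slowly in glassy systems. One proposed remedy is to let a generative network propose whole configurations and to correct its errors by a Metropolis–Hastings test. Autoregressive networks suit this purpose because their probabilities can be computed exactly [2–4]. The usefulness of the method depends on how the error of the network grows with the number $N$ of spins.

Several obstructions are known. Ciarella et al. [5] found numerically that the method fails for models with a random first-order transition, and Ghio et al. [6] explained this with spin-glass theory. Abbott et al. [7] argued that a fixed local model degrades exponentially with volume, an argument that excludes retraining at each size. Kim-Morgen, Wang and Ma [8] determined the context length needed for exact representation. Risteski and Vuong [9] proved cryptographic hardness of learning to sample specially constructed Ising models. These results do not settle the case of a dense network, fitted separately to each instance, near a continuous spin-glass transition.

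Miyamoto, Ohzeki and Nishikawa [1] studied that case numerically. They trained a Masked Autoencoder for Distribution Estimation (MADE) with $4N$ hidden units on the antiferromagnet on a random 3-regular graph, and called the resulting algorithm MADEMC. For $N\le256$ they found that the relaxation time falls to $\tau\sim N^{0.75}$ once the training set exceeds $D_c\sim N^{1.47}$. They concluded that the cost of training data makes the method impractical for large systems.

In this paper we prove a stronger limitation for the same model, architecture, spin ordering and definition of $\tau$. With $\rho N$ ReLU units and arbitrary real weights,

$$\tau\ \ge\ \exp\!\big(N/(C\rho)^{C}\big),\qquad 1\le\rho\le N^{\delta},$$

for constants $C,\delta>0$. In particular, $\tau$ is exponential at $\rho=4$ even with infinitely many training samples. Reference [1] does not name its activation function, so we also treat the common smooth ones.

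The difficulty is that the $N$ outputs share their hidden units, each of which may read every earlier spin. We show that certain third differences of the exact conditionals span many more directions than the hidden layer can supply. The proof draws on several existing ideas. Random restrictions combined with anti-concentration were used for threshold circuits by Kane and Williams [10]. Li, Reichman, Williams and Wu [11] combined them with Taylor expansion for sigmoid gates. Counting the dimension of a space of derivatives goes back to Nisan and Wigderson [12], and mixed differences were used to diagnose autoregressive samplers in [8].

Section 2 recalls the algorithm. Section 3 defines the model and the local tests used in the proof. Section 4 proves the static bound and derives its dynamical consequences, and Section 5 concludes.

## 2 Background

### 2.1 Metropolis–Hastings algorithm

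Let $\pi$ be the Boltzmann distribution on $\{\pm1\}^N$ and $Q$ a positive proposal distribution. In one step, the chain at $\sigma$ draws $\sigma'\sim Q$ and accepts it with probability

$$\min\left\{1,\frac{\pi(\sigma')Q(\sigma)}{\pi(\sigma)Q(\sigma')}\right\}.$$

For the stationary chain, the autocorrelation function is

$$c(t)=\frac{\sum_i\big(\langle\sigma_i(0)\sigma_i(t)\rangle-\langle\sigma_i\rangle^2\big)}{\sum_i\big(1-\langle\sigma_i\rangle^2\big)} .$$

In [1] the numerator and denominator are each averaged over graphs. Our results hold with or without this average. The relaxation time $\tau$ is the first $t$ with $c(t)\le0.1$.

If $w=\max_\sigma\pi(\sigma)/Q(\sigma)$, the transition kernel dominates $\pi/w$ [13]. Hence $c(t)\le(1-1/w)^t$ and

$$\tau\le4w. \tag{1}$$

### 2.2 Machine-learning-assisted Monte Carlo with MADE

An autoregressive proposal has the form $Q(\sigma)=\prod_iQ(\sigma_i\mid\sigma_{<i})$. Write

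$$\ell_i=\log\frac{Q(+\mid\sigma_{<i})}{Q(-\mid\sigma_{<i})},\qquad L_i=\log\frac{\pi(+\mid\sigma_{<i})}{\pi(-\mid\sigma_{<i})}$$

for the network logits and the exact logits. A MADE with $N_h$ hidden units [2] computes

$$\ell_i(\sigma)=V_{i0}+\sum_{u=1}^{N_h}V_{iu}\,\phi\big(s_u(\sigma)\big),\qquad s_u(\sigma)=w_{u0}+\sum_jw_{uj}\sigma_j .$$

Masks ensure that $\ell_i$ depends only on $\sigma_{<i}$. We allow any such masks, and also direct linear connections from inputs to outputs.

We measure the error at a configuration by a sum of squared Hellinger distances,

$$\mathcal E(\sigma)=\sum_ie_i(\sigma),\qquad e_i(\sigma)=1-\sum_{s=\pm}\sqrt{\pi(s\mid\sigma_{<i})\,Q(s\mid\sigma_{<i})}.$$

## 3 Model and Method

### 3.1 Model

Let $G$ be a uniformly random simple 3-regular graph on $N$ vertices, and let

$$\pi(\sigma)\propto\exp\Big(-\beta\sum_{\{i,j\}\in G}\sigma_i\sigma_j+\beta h\sum_i\sigma_i\Big),\qquad 0<\beta<\infty,\quad 0\le h\le1 .$$

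The simulations of [1] have $\beta=1$ and $h=1/4$. As there, spins are labelled in breadth-first order from a random root. Ties may be broken at random or by the original vertex names.

Under any conditioning on other spins, each value of a spin has probability at least $\zeta=(1+e^{8\beta})^{-1}$. In particular $|L_i|\le8\beta$, and so

$$e_i\ge c\min\{1,(\ell_i-L_i)^2\}. \tag{2}$$

Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $\beta$, $h$ and $\phi$.

### 3.2 Architecture of the network

We treat two classes of activation.

**Type I.** The function $\phi$ is affine on each of $(-\infty,0)$ and $(0,\infty)$. Examples are ReLU, leaky ReLU and the step function. The weights are arbitrary, and we set $d=1$.

**Type II.** On each open half-line, $\phi$ extends holomorphically to the corresponding sector $|\arg(\pm z)|<\pi/5$, where $|\phi(z)|\le C(1+|z|)$. Examples are tanh, the logistic function, softplus, GELU, SiLU and ELU. We let $B\ge1$ bound all $|w_{uj}|$ and $|V_{iu}|$ with $u\ge1$, and set $d=\lceil\log(BN)\rceil$.

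For $\bar s\ne0$, Cauchy's estimate on the disc of radius $|\bar s|/2$ shows that the Taylor polynomial of degree $m$ at $\bar s$ has error at most $C(1+|\bar s|)2^{-m}$ on the interval

$$|s-\bar s|\le|\bar s|/4. \tag{3}$$

Suppose $N_h\le N^2$ and $|\bar s|\le B(N+1)$. Replacing any set of Type II units that satisfy (3) by Taylor polynomials of degree $Cd$ then changes each logit by at most $1/N$. For Type I, the replacement is exact at degree one.

### 3.3 Probes

Our tests are governed by one large integer $\Lambda$. Put $\theta=\tanh\beta$, $\gamma=\min\{3/2,\theta^{-1/48}\}$, $q=\gamma/2$, and

$$p=\Lambda^{-10},\qquad K=\Lambda^2,\qquad r=\lceil23\log_\gamma\Lambda\rceil,\qquad R=C_0r,\qquad \eta=c_0/r,$$

$$\Delta=\gamma^{3R},\qquad \varepsilon=\Delta\theta^{R/2},\qquad \chi=\lceil300K\Delta^3\rceil .$$

We choose constants in the following order: a small $\nu\in(0,1)$, a small $c_0$, a large integer $C_0$, and a large exponent $A$. Since $\chi\varepsilon\le CK\theta^{R/4}$, the choice of $C_0$ makes $\chi\varepsilon$ much smaller than any prescribed $e^{-Cr}$. Finally we take $\Lambda_0\le\Lambda\le N^\delta$. Here $\Lambda_0$ is large, and $\delta$ is so small that all the fixed powers of $\Lambda$ arising below are less than $N^{1/20}$.

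*A snapshot of the search.* Generate $G$ by pairing half-edges in breadth-first order. This configuration model is simple with probability bounded below and connected with high probability [14], so it suffices to work in it. Pause after the first completed vertex at which at most $3q^2N$ half-edges remain unpaired. Call the vertices labelled so far *old*, and let $U$ be the set of the others.

The number $n_t$ of unlabelled vertices after $t$ pairings satisfies

$$\mathbb E[n_{t+1}\mid\text{past}]=n_t\Big(1-\frac{3}{3N-2t-1}\Big).$$

Azuma's inequality for the associated martingale gives $|U|=q^3N+O(N^{2/3})$ with high probability. Thus a fraction $q+O(N^{-1/3})$ of the unpaired half-edges belong to $U$. The remaining pairing is uniform.

Take old vertices from the front of the search queue until they hold a fraction $\eta+O(1/N)$ of the unpaired half-edges. Call them *front* vertices, and let $W$ be the set of their neighbors in $U$. The vertices of $W$ receive the next $|W|$ labels. A *port* is an old vertex with a neighbor in $U$.

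*Marks.* Independently give each old vertex the mark $0$ with probability $p/2$, each mark $k\in\{1,\dots,K\}$ with probability $p/(2K)$, and no mark otherwise. Let $S$ be the set of marked vertices with no marked neighbor. The marks belong only to the proof, and the network does not depend on them.

*Balls.* For $i\in U$, let $\mathcal B_i$ consist of the vertices within distance $R$ of $i$ in $G[U]$, together with their adjacent ports. Call $i$ *regular* if its ball of radius $R+3$ in $G$ is a tree and its ball of radius $2R$ in $G[U]$ has at most $\Delta$ vertices. Then $\mathcal B_i$ is a tree in which the ports are leaves.

A *probe* for the pair $(i,k)$, with $i\in W$ regular and $1\le k\le K$, is a path $P=(v_{-r},\dots,v_r)$ in $G[U]\setminus\{i\}$ with the following properties.

1. The vertex $v_0$ is adjacent to $i$, and $v_{r-2}$ is adjacent to a port $z\in S$ with mark $k$.
2. The ends $v_{-r}$ and $v_r$ are adjacent to ports $a$ and $b$ respectively, both in $S$ with mark $0$. The port $a$ has no other neighbor in $U$.
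3. Each of the eight path vertices at distance one or two from $v_0$ or $v_{r-2}$ is adjacent to an unmarked port, its *anchor*.
4. We have $\sum_x\theta^{\operatorname{dist}(x,P)/2}\le\nu$, where $x$ runs over the vertices of $\mathcal B_i\setminus\{i,a,b,z\}$ that are marked or lie in $W$.

Property 4 implies $P\cap W=\emptyset$. A probe is *armed* in a configuration if the anchors of the vertices at distance one have spin $+1$ and those at distance two have spin $-1$.

## 4 Results

The main static result says that the error of the network is large at almost every equilibrium configuration.

**Theorem 1.** *Fix $\beta$, $h$ and an activation of Type I or II. There are $A,\Lambda_0,\delta>0$ with the following property. For any integers $\Lambda=\Lambda(N)\in[\Lambda_0,N^\delta]$, with probability $1-o(1)$ over the labelled graph, every network with $N_hd\le\Lambda N$ satisfies*

$$\pi\big(\mathcal E\le N/\Lambda^A\big)\le1/\Lambda .$$

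The network may depend on the graph in any way. We first study the exact logits, then prove the theorem, and finally turn to the dynamics.

### 4.1 Structure of the exact conditionals

**Lemma 2.** *With probability $1-o(1)$, the labelled graph is such that, with probability at least $1-1/N$ over the marks, at least $cNK/r$ pairs $(i,k)$ have a probe.*

*Proof.* Condition on a snapshot with $|U|=q^3N+O(N^{2/3})$. Fix $i\in U$ and $k$, and explore $G[U]$ from $i$ to depth $2R$. This uses at most $N^{1/20}$ half-edges. Up to total variation $O(N^{-1/4})$, each half-edge therefore leads independently to

- a new vertex of $U$, with probability $q$;
- a new front port, with probability $\eta$;
- a new non-front port, otherwise.

The ports carry independent marks. The resulting branching process has mean offspring $\gamma>1$.

With probability at least $c\eta$, the vertex $i$ has two unmarked ports, one of them front, and its third neighbor $v_0$ begins the required pattern out to $v_{\pm3}$ with non-front anchors. The subtrees below $v_3$ and $v_{-3}$ are then independent.

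Call a descending path from $v_3$ to depth $r-3$ an *arm* if it ends in the pattern prescribed for $v_{r-4},\dots,v_r$. We require the ports of that pattern to be non-front and correctly marked, and postpone their membership in $S$. Given generation $r-7$, each of its members begins this pattern independently, with a probability $\varpi\ge cp^2/K$. The number $X$ of arms therefore has mean $\varpi\gamma^{r-7}\ge1$. The size of generation $m$ has second moment $O(\gamma^{2m})$, so $\mathbb EX^2\le C(\mathbb EX)^2$.

Given that a particular path is an arm, its remaining side branches are unconditioned. Their expected contribution to the sum in property 4 is at most

$$Cr(\eta+p)\sum_{m\ge0}(\gamma\theta^{1/2})^m\le\nu/4,$$

by the choice of $c_0$ and $\Lambda_0$. The number $X'\le X$ of arms contributing at most $\nu/2$ thus has $\mathbb EX'\ge\mathbb EX/2$. Consequently

$$\mathbb P(X'>0)\ge\frac{(\mathbb EX')^2}{\mathbb EX^2}\ge c .$$

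The same argument applies below $v_{-3}$. There we require $v_{-r}$ to have two non-front ports, one with mark $0$ and one unmarked.

Select one such path using only $\mathcal B_i$. With conditional probability at least $1-q-o(1)$, the remaining unpaired half-edge of $a$, if there is one, avoids $U$. If the ball of radius $R+3$ is a tree, the old neighbors of $a,b,z$ lie outside $\mathcal B_i$. They are then all unmarked with probability at least $(1-p)^6$.

By Markov's inequality, the volume condition for regularity fails with probability $O(\gamma^{-R})+O(N^{-1/4})$, which is negligible compared with $\eta$. The expected number of vertices failing the tree condition is $O(4^R)$. Its conditional expectation is thus at most $\sqrt N$ for all but an $o(1)$ fraction of snapshots. For these snapshots, the expected number of pairs with a probe is at least $cNK\eta$.

Switching two pairs of half-edges, or changing one mark, alters this number by at most $CK4^R\le N^{1/10}$. By Azuma's inequality for random pairings [14], it falls below half its mean with probability at most $\exp(-N^c)$. Markov's inequality gives the statement conditional on the graph. ∎

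Choose one probe for each such pair, and identify a probe $\omega$ with its pair $(i_\omega,k_\omega)$. Each probe has eleven ports: $a$, $b$, $z$ and the anchors. Two probes *conflict* if some regular ball $\mathcal B_j$ contains a port of each.

All regular vertices within distance $R$ of a given vertex of $U$ are within distance $2R$ of one another. A port therefore lies in at most $3\Delta$ regular balls and belongs to at most $3K\Delta$ probes. A regular ball has at most $3\Delta$ ports. Each probe thus has at most $297K\Delta^3$ conflicts, and we can color the probes with $\chi$ colors so that conflicting probes differ. In particular, probes of one color have disjoint ports.

We will use the following fact twice.

**(∗)** Take at least $N$ probes and attach an event to each. Suppose that each event has probability at least $c'$, conditionally on the outcomes for the other probes of its color. Then at least a fraction $c'/4$ of the events occur, except with probability $\chi e^{-c'\sqrt N/8}$.

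To see this, discard the color classes with fewer than $\sqrt N$ members, which loses at most half the probes. Then apply Chernoff's bound in each remaining class.

*Locality.* On a tree, a spin with cavity field $f$ sends its neighbor the field $-g(f)$, where

$$g(f)=\operatorname{artanh}(\theta\tanh f).$$

The function $g$ is odd and increasing, with $|g|\le\beta$ and $g'\le\theta$. Flipping, pinning or releasing a spin therefore changes the field at distance $m$ by $O(\theta^m)$.

Let $i$ be regular, and pin all old spins and any subset of $W$. Conditioning on the spins outside $\mathcal B_i$ only adds bounded fields at its at most $\Delta$ vertices of depth $R$. Hence the log-odds of any free spin within distance $R/2$ of $i$ equals its value in the isolated tree $\mathcal B_i$, up to $O(\varepsilon)$. In particular, for regular $j\in W$,

$$\text{changing any set of ports outside }\mathcal B_j\text{ changes }L_j\text{ by }O(\varepsilon). \tag{4}$$

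Write $\nabla_af=f|_{\sigma_a=+}-f|_{\sigma_a=-}$. For a probe $\omega$, let $I$ be $\nabla_a\nabla_b$ of the log-partition function of the pinned tree $\mathcal B_{i_\omega}$.

The corresponding difference in the full graph is $I+O(\varepsilon)$. Indeed, $a$ has only one neighbor in $U$ and is not adjacent to $b$. The first difference $\nabla_a$ is therefore $\log\langle e^{-2\beta\sigma_{v_{-r}}}\rangle_{\sigma_a=-}$ plus terms independent of $\sigma_b$, and locality applies to this expectation.

For $j\in W$, pin the vertices of $W$ that precede $j$, leave the later ones free, and set $D_{j\omega}=I|_{\sigma_j=+}-I|_{\sigma_j=-}$. Since $L_j$ is a difference of two log-partition functions,

$$\nabla_a\nabla_bL_j=D_{j\omega}+O(\varepsilon). \tag{5}$$

Now fix all spins outside $S$, and call this assignment the *base*. For two assignments on $S$ that differ only at spins with mark $l\ge1$, let $\Gamma_{(j,l),\omega}$ be the difference between their values of $D_{j\omega}$.

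**Lemma 3.** *There are $c_1,C_1>0$, independent of $\nu$, such that the following holds for small $\nu$ and large $\Lambda$. There are numbers $\kappa_\omega\in[e^{-Cr},1]$ and $\bar\Gamma_{(j,l),\omega}$, depending on the base but not on the spins in $S$, such that:*

*(a) $|\Gamma_{(j,l),\omega}|\le\bar\Gamma_{(j,l),\omega}$ and $\sum_{(j,l)\ne\omega}\bar\Gamma_{(j,l),\omega}\le C_1\nu\kappa_\omega$.*

*(b) If $\omega$ is armed, $l=k_\omega$, and the two assignments differ at $z$, then $|\Gamma_{\omega,\omega}|\ge c_1\kappa_\omega$.*

*Proof.* Write $\omega=(i,k)$. Summing out the side branches of $P$ leaves a chain with bounded fields $f_{-r},\dots,f_r$. Let $Z_{st}$ be its partition function with $\sigma_a=s$ and $\sigma_b=t$.

The matrix $Z$ is a product of $2r+2$ edge matrices of determinant $-2\sinh2\beta$ and field matrices of determinant one. Therefore

$$I=-\log(1-Y),\qquad Y=\frac{(2\sinh2\beta)^{2r+2}}{Z_{++}Z_{--}} .$$

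Boundedness of the fields gives $Y\ge e^{-Cr}$, and decay of influence gives $Y\le I=O(\theta^{2r})$. Moreover $|\partial\log Y/\partial f_m|\le2$.

Let $\kappa_\omega$ be the value of $Y$ when all marked ports are $+$ and all of $W$ is free. By property 4, changing marked ports and pinning vertices of $W$ changes $\sum_m|f_m|$-distance between the field vectors by $O(1)$. Thus $c\kappa_\omega\le Y\le C\kappa_\omega$ in all these states. It follows that flipping one such vertex $x\notin\{a,b\}$ changes $I$ by $O(\kappa_\omega\theta^{\operatorname{dist}(x,P)})$.

Put $t_j=\theta^{\operatorname{dist}(j,P)}$ for $j\in\mathcal B_i$, and $t_j=0$ otherwise. Let $t'_l$ be the sum of $\theta^{\operatorname{dist}(x,P)}$ over ports $x\in\mathcal B_i$ with mark $l$. Taking the two differences in either order gives

$$|\Gamma_{(j,l),\omega}|\le C\kappa_\omega\min\{t_j,t'_l\}\le C\kappa_\omega\sqrt{t_jt'_l}=:\bar\Gamma_{(j,l),\omega}.$$

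By property 4, $\sum_{j\ne i}\sqrt{t_j}\le\nu$ and $\sum_{l\ne k}\sqrt{t'_l}\le\nu$. Also $t_i\le1$ and $t'_k\le2$. This proves (a).

For (b), the spins of mark $k$ other than $z$ contribute $O(\nu\kappa_\omega)$. So it suffices to bound $\nabla_i\nabla_zI$ from below.

In an armed probe, the cavity fields at $v_{\pm2}$ toward $v_0$ are at least $\beta h+\beta-\beta\ge0$. Those at $v_{\pm1}$ are then at most $\beta h-\beta$. For $\sigma_a=\sigma_b=s$, the field $f^{(s)}$ on $v_0$ from everything except $i$ thus satisfies

$$f^{(s)}\ge\beta h+2g\big(\beta(1-h)\big)>0 .$$

Consequently

$$\nabla_i\log Y=\sum_{s=\pm}\log\frac{\cosh(f^{(s)}+\beta)}{\cosh(f^{(s)}-\beta)}\in[c,4\beta].$$

The same computation at $v_{r-2}$ gives $\nabla_z\log Y\in[c,4\beta]$. Flipping $z$ changes $f^{(s)}$ by $O(\theta^r)$, so $\nabla_i\nabla_z\log Y=O(\theta^r)$.

Evaluating $Y$ and its first logarithmic differences at $\sigma_i=\sigma_z=-$, we obtain

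$$\nabla_i\nabla_zY=Y\Big[\big(e^{\nabla_i\log Y}-1\big)\big(e^{\nabla_z\log Y}-1\big)+O(\theta^r)\Big]\ge c\kappa_\omega .$$

Since $I=Y+O(Y^2)$, part (b) follows for small $\nu$ and large $\Lambda$. ∎

We fix $\nu$ so that, in addition, $16C_1\nu\le c_1$.

### 4.2 Approximation error of the network

Given the marks and the base, let $\mu$ be the conditional Boltzmann distribution on $S$. It is a product measure, because $S$ is an independent set. Put

$$T=4\chi(K+1),\qquad\lambda^2=2\log(8\Lambda^3T)=O(\log\Lambda),$$

$$\bar s_u=\mathbb E_\mu s_u,\qquad\varsigma_u^2=\sum_{j\in S}w_{uj}^2 .$$

Call unit $u$ *exposed* if $|\bar s_u|<4\lambda\varsigma_u$. Call it *stable* at a configuration if $s_u$ satisfies (3) with center $\bar s_u$. By Hoeffding's inequality, a unit that is not exposed is stable except with $\mu$-probability $2e^{-\lambda^2/2}$.

**Lemma 4.** *For any weights, a given unit is exposed with probability at most $C(p\lambda^2)^{1/3}$, over the marks and a base drawn from $\pi$.*

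*Proof.* Drop the index $u$ and set $n_0=(p\lambda^2)^{-2/3}$. If at most $n_0$ input weights are nonzero, then $\mathbb P(\varsigma>0)\le pn_0$, which suffices.

Otherwise choose $L>0$ with $\sum_j\min\{1,w_j^2/L^2\}=n_0$. Since $\lambda\ge1$,

$$\mathbb P(\lambda\varsigma>L)\le\mathbb E\min\{1,\lambda^2\varsigma^2/L^2\}\le p\lambda^2n_0=(p\lambda^2)^{1/3}.$$

If the unit is exposed and $\lambda\varsigma\le L$, Chebyshev's inequality gives $\mu(|s|\le6L)\ge3/4$. It remains to prove $\pi(|s|\le6L)\le C/\sqrt{n_0}$.

Properly color $G$ with four colors. One color class carries at least a quarter of the sum defining $n_0$. Condition on all spins outside this class, which makes its spins independent.

The Kolmogorov–Rogozin inequality [15] states that, for independent $X_j$ and $0<l_j\le L$,

$$\sup_x\mathbb P\Big(x\le\sum_jX_j\le x+L\Big)\le CL\Big[\sum_jl_j^2\Big(1-\sup_x\mathbb P(x\le X_j\le x+l_j)\Big)\Big]^{-1/2}.$$

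Apply it to the nonzero terms $X_j=w_j\sigma_j$, with $l_j=\min\{|w_j|,L\}$. Each factor in the inner parentheses is at least $\zeta$, which gives the required bound. ∎

**Proof of Theorem 1.** Fix a graph as in Lemma 2. Suppose that a network with $N_hd\le\Lambda N$ has $\pi(\mathcal G)>1/\Lambda$, where $\mathcal G=\{\mathcal E\le N/\Lambda^A\}$. We will use the exact logits to read out many independent random bits, and show that the network has too few possible outputs to reproduce them.

*Step 1: marks and base.* Since $\mathbb E\,\mu(\mathcal G)=\pi(\mathcal G)$, we have $\mu(\mathcal G)\ge1/(2\Lambda)$ with probability at least $1/(2\Lambda)$.

By Lemma 4 and Markov's inequality, more than $N/\Lambda$ units are exposed with probability at most

$$C\Lambda^2(p\lambda^2)^{1/3}=C\Lambda^{-4/3}\lambda^{2/3}<\frac1{4\Lambda}.$$

By Lemma 2 and (∗) with $c'=\zeta^8$, at least $cNK/r$ probes are armed, except with probability $2/N$. We can therefore fix marks and a base for which $\mu(\mathcal G)\ge1/(2\Lambda)$, at most $N/\Lambda$ units are exposed, and at least $cNK/r$ probes are armed.

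Let $\Omega$ be the set of assignments on $S$ that lie in $\mathcal G$ and at which at most $N/(\Lambda T)$ non-exposed units are unstable. The last condition fails with $\mu$-probability at most $2\Lambda^2Te^{-\lambda^2/2}=1/(4\Lambda)$. Hence $\mu(\Omega)\ge1/(4\Lambda)$.

*Step 2: backgrounds.* Write an assignment on $S$ as $(x,y)$, where $y$ collects the spins with mark $0$. Draw $(x^0,y)\sim\mu$. For each $k$, obtain $x^k$ from $x^0$ by independently resampling the spins with mark $k$. We claim that

$$\mathbb P\big((x^k,y)\in\Omega\text{ for }0\le k\le K\big)\ge\mu(\Omega)^{K+1}\ge m_0:=(4\Lambda)^{-K-1}. \tag{6}$$

Let $F_k$ be the conditional probability of $\Omega$ given the spins not marked $k$. The left side of (6) is $\mathbb E[\mathbf 1_\Omega\prod_kF_k]$. Convexity of $t\log t$ gives

$$\mathbb E[\log F_k\mid\Omega]=\frac{\mathbb E[F_k\log F_k]}{\mu(\Omega)}\ge\log\mu(\Omega).$$

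Jensen's inequality under $\mu(\cdot\mid\Omega)$ now proves (6).

Thus, with probability at least $m_0/2$ over $x^0,\dots,x^K$, the set

$$\Omega'=\{y:(x^k,y)\in\Omega\text{ for all }k\}$$

has measure at least $m_0/2$. By (∗) with $c'=\zeta$, a constant fraction of the armed probes have $x^{k_\omega}_z\ne x^0_z$, except with probability $\chi e^{-c\sqrt N}<m_0/2$. Fix $x^0,\dots,x^K$ with both properties, and keep only those probes.

The numbers $\kappa_\omega$ occupy $O(r)$ dyadic intervals. Keep the probes in the most populated interval, say $[\kappa,2\kappa]$, where $\kappa\ge e^{-Cr}$. On these probes, the matrix $\bar\Gamma$ has off-diagonal column sums at most $2C_1\nu\kappa$. At least half its rows therefore have off-diagonal sums at most $4C_1\nu\kappa\le c_1\kappa/4$.

Keeping these rows and the corresponding columns leaves a family $\mathcal F$ with

$$n:=|\mathcal F|\ge\frac{cN\Lambda^2}{r^2},\qquad\sum_{\omega'\in\mathcal F\setminus\{\omega\}}\bar\Gamma_{\omega,\omega'}\le\frac{c_1\kappa}4\quad(\omega\in\mathcal F). \tag{7}$$

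*Step 3: a random test.* For each color $\alpha$, draw two independent samples $y^\alpha,\hat y^\alpha$ from the $y$-marginal of $\mu$. Form four assignments $y^{\alpha ee'}$, with $e,e'\in\{0,1\}$, as follows. Start from $y^\alpha$. If $e=1$, use $\hat y^\alpha$ on the $a$-ports of the probes of $\mathcal F$ with color $\alpha$. If $e'=1$, do the same on their $b$-ports.

Condition on the other coordinates, apply the Cauchy–Schwarz inequality twice, and then apply Jensen's inequality. This shows that all four assignments lie in $\Omega'$ with probability at least $\mu(\Omega')^4$. Let $\mathcal A$ be the event that this happens for every color. By independence,

$$\mathbb P(\mathcal A)\ge(m_0/2)^{4\chi}\ge e^{-N}. \tag{8}$$

On $\mathcal A$, all $T$ test points $(x^k,y^{\alpha ee'})$ lie in $\Omega$.

For a probe $\omega$ of color $\alpha$, put

$$\xi_\omega=\tfrac14(\hat y^\alpha_a-y^\alpha_a)(\hat y^\alpha_b-y^\alpha_b)\in\{0,\pm1\}.$$

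These variables are independent, and $\zeta^2\le\mathbb P(\xi_\omega\ne0)\le1/4$. For a family of logits $f=(f_j)$, define

$$\mathcal T_\omega f=\sum_\alpha\sum_{e,e'}(-1)^{e+e'}\Big[f_{i_\omega}(x^{k_\omega},y^{\alpha ee'})-f_{i_\omega}(x^0,y^{\alpha ee'})\Big].$$

*Step 4: the exact logits reveal the bits.* The ball $\mathcal B_{i_\omega}$ contains ports of at most one probe of each color. If it contains none of color $\alpha$, that color contributes $O(\varepsilon)$ to $\mathcal T_\omega L$, by (4). If it contains a port of $\omega'$, the color contributes $\xi_{\omega'}\Gamma_{\omega,\omega'}+O(\varepsilon)$, by (4) and (5).

Lemma 3 and (7) give

$$|\mathcal T_\omega L-\xi_\omega\Gamma_{\omega,\omega}|\le c_1\kappa/4+O(\chi\varepsilon),\qquad|\Gamma_{\omega,\omega}|\ge c_1\kappa. \tag{9}$$

By (2), at each point of $\mathcal G$ at most $CN/(\Lambda^A\varepsilon^2)$ logits have $|\ell_j-L_j|>\varepsilon$. Each logit serves at most $K$ probes. Choose $A$ so large that $CKT/(\Lambda^A\varepsilon^2)\le1$. Then, on $\mathcal A$,

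$$|\mathcal T_\omega\ell-\mathcal T_\omega L|\le8\chi\varepsilon\quad\text{for all but at most }N\text{ probes.} \tag{10}$$

*Step 5: the network spans few directions.* Let $\mathcal U$ be the set of units that are exposed, or unstable at some test point. On $\mathcal A$ we have $|\mathcal U|\le2N/\Lambda$.

Replace each unit outside $\mathcal U$ by its Taylor polynomial $\phi_u$ from Section 3.2. If $\bar s_u=0$, such a unit is constant on $S$ and needs no replacement. This changes each $\mathcal T_\omega\ell$ by at most $8\chi/N\le8\chi\varepsilon$.

The shift $t_{uk}=s_u(x^k,y)-s_u(x^0,y)$ does not depend on $y$, and

$$\phi_u(s+t_{uk})-\phi_u(s)=\sum_{1\le m\le Cd}\frac{\phi_u^{(m)}(s)}{m!}\,t_{uk}^m .$$

The contribution of $u\notin\mathcal U$ to the vector $(\mathcal T_\omega\ell)_{\omega\in\mathcal F}$ therefore lies in the span of the vectors

$$\big(V_{i_\omega u}\,t_{uk_\omega}^m\big)_\omega,\qquad1\le m\le Cd .$$

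The contribution of $u\in\mathcal U$ lies in the span of the $K$ vectors $\big(V_{i_\omega u}\mathbf 1\{k_\omega=k\}\big)_\omega$. Output biases and direct linear connections cancel.

On $\mathcal A$, the vector $\mathcal T\ell$ is thus within $8\chi\varepsilon$, in every coordinate, of a vector $\psi$ in a subspace $E_{\mathcal U}\subset\mathbb R^n$. Its dimension is at most

$$CN_hd+K|\mathcal U|\le M:=\lceil C\Lambda N\rceil .$$

The subspace depends on the random test only through $\mathcal U$.

*Step 6: counting.* By the choice of $C_0$, all the errors of order $\chi\varepsilon$ total at most $c_1\kappa/8$. Equations (9) and (10) then show that, on $\mathcal A$,

$$\xi_\omega\ne0\iff|\psi_\omega|>c_1\kappa/2$$

for all but at most $N$ probes.

The positivity sets of a fixed translate of an $M$-dimensional function space have VC dimension at most $M$ [16]. By Sauer's lemma, the $2n$ inequalities $\pm\psi_\omega>c_1\kappa/2$ produce at most $(2en/M)^M$ patterns on each $E_{\mathcal U}$. On $\mathcal A$, the pattern $(\mathbf 1\{\xi_\omega\ne0\})_\omega$ therefore lies in a fixed set of size at most

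$$2^{N_h}\,(2en/M)^M\,(en/N)^N .$$

By (7), the ratios $N_h/n$, $M/n$ and $N/n$ are all $O(\log^2\Lambda/\Lambda)$. The logarithm of this size is therefore $o(n)$ as $\Lambda\to\infty$, uniformly in $N$.

Each pattern has probability at most $(1-\zeta^2)^n$. For large $\Lambda_0$ we conclude that $\mathbb P(\mathcal A)\le e^{-\zeta^2n/2}<e^{-N}$. This contradicts (8). ∎

The Kullback–Leibler divergence of two distributions is at least twice their squared Hellinger distance. Theorem 1 and the chain rule therefore also bound the objective minimized in training:

$$D_{\rm KL}(\pi\Vert Q)\ge2\,\mathbb E_\pi\mathcal E\ge N/\Lambda^A .$$

### 4.3 Dynamics

We now show that the chain is trapped wherever $\mathcal E$ is large. The acceptance probability from $\sigma$ satisfies

$$\operatorname{acc}(\sigma)\le\min\{1,Q(\sigma)/\pi(\sigma)\}\le\sqrt{Q(\sigma)/\pi(\sigma)} .$$

Let $\tilde\pi$ be the autoregressive distribution whose conditionals are proportional to the geometric means of those of $\pi$ and $Q$. Then

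$$\sqrt{\pi(\sigma)Q(\sigma)}=\tilde\pi(\sigma)\prod_i\big(1-e_i(\sigma)\big)\le\tilde\pi(\sigma)\,e^{-\mathcal E(\sigma)} .$$

Summing over $\sigma\notin\mathcal G$ gives $\sum_{\sigma\notin\mathcal G}\pi(\sigma)\operatorname{acc}(\sigma)\le e^{-N/\Lambda^A}$. The stationary chain has thus moved by time $t$ with probability at most $\pi(\mathcal G)+te^{-N/\Lambda^A}$.

Since $1-\langle\sigma_i\rangle^2\ge2\zeta$, Theorem 1 yields

$$c(t)\ge1-\zeta^{-1}\Big(\Lambda^{-1}+te^{-N/\Lambda^A}\Big).$$

Averaging over graphs adds only an $o(1)$ term. After increasing $\Lambda_0$ if necessary, we obtain the dynamical result.

**Theorem 5.** *Under the hypotheses of Theorem 1,*

$$\tau\ge\Lambda^{-1}\exp(N/\Lambda^A).$$

*This holds with high probability for individual graphs. It also holds for the disorder-averaged autocorrelation, however networks are assigned to graphs. In particular, for large $N$:*

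1. *For Type I activations and $N_h=4N$, the smallest relaxation time over all weights is $e^{\Theta(N)}$.*
2. *For Type II activations, $N_h=O(N)$ and polynomially bounded weights, $\tau\ge\exp\big(N/(\log N)^{A+1}\big)$.*
3. *There is $\delta'>0$ such that $\tau\ge e^{\sqrt N}$ whenever $N_h\le N^{1+\delta'}$, provided in Type II that $B\le\exp(N^{\delta'})$.*

For the three lower bounds, take $\Lambda$ constant, of order $\log N$, and equal to $\lfloor N^{3\delta'}\rfloor$, respectively. The upper bound in part 1 follows from (1) with the uniform proposal.

The polynomial dependence on the width cannot be improved in general.

**Proposition 6.** *For every $a>0$ there are $\beta_a,C_a>0$ with the following property. If $\beta\le\beta_a$, then for every 3-regular graph and integer $\rho\ge1$, some ReLU network with $\rho N$ hidden units has*

$$\tau\le4\exp(C_aN\rho^{-a}).$$

*Proof.* We use a standard cluster expansion. Pin $\sigma_{\le i}$ and write each edge factor as $1+(e^{-\beta\sigma_j\sigma_l}-1)$. The partition function becomes that of a gas of vertex-disjoint connected edge sets $\mathcal P$, with weights at most $(e^\beta-1)^{|\mathcal P|}$ in absolute value. At most $C_2^m$ connected sets of at most $m$ edges contain a given vertex, for an absolute constant $C_2$.

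Set $b=a\log(2C_2)$. For small $\beta$, every $\mathcal P$ satisfies

$$\sum_{\mathcal P'\text{ touching }\mathcal P}|\mathrm{weight}(\mathcal P')|\,e^{(1+b)|\mathcal P'|}\le|\mathcal P| .$$

Under this condition, the Kotecký–Preiss theorem [17] expands the log-partition function over clusters. The clusters touching a given edge whose support has more than $m$ edges have total absolute weight at most $e^{-bm}$.

Only clusters containing $i$ contribute to $L_i-2\beta h$. Up to a uniform error $2e^{-bm}$, the logit $L_i$ is therefore a constant plus at most $C_2^m$ functions, each of at most $m$ earlier spins.

The indicator of an assignment $\sigma_X=\varrho$ on a nonempty set $X$ equals $\mathrm{ReLU}(\varrho\cdot\sigma_X-|X|+1)$. So $(2C_2)^m$ units per output suffice. Taking $m=\lfloor\log\rho/\log(2C_2)\rfloor$ gives

$$|\log(\pi/Q)|\le\sum_i|\ell_i-L_i|\le C_aN\rho^{-a}.$$

Now apply (1). ∎

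Thus, at high temperature, the optimal $\log\tau$ lies between two expressions of the form $N/\mathrm{poly}(\rho)$ in the range of Theorem 5. Width $N^{1+1/a}$ gives bounded relaxation time when $\beta\le\beta_a$. The exponent $\delta'$ in Theorem 5 must therefore depend on the temperature.

## 5 Conclusions

We have shown that MADEMC with one hidden layer of linear width has no finite dynamical exponent on the random 3-regular antiferromagnet. For ReLU units its optimal relaxation time is exponential in $N$. For standard smooth units with polynomially bounded weights, it is exponential up to logarithmic factors in the exponent. The conclusion of [1] that the method becomes impractical can thus be strengthened: at large $N$, no amount of training data gives polynomial relaxation.

The obstruction does not require a glassy phase. It also occurs at high temperature, where Dobrushin's condition makes local heat-bath dynamics relax in a bounded number of sweeps. It arises because summing over spins not yet generated creates many independent nonlinear dependences on those already generated.

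Our constants are small and unoptimized. They do not locate the crossover size, and they do not contradict the measurements for $N\le256$. They show that the measured exponent $0.75$ cannot be extrapolated.

The proof uses breadth-first ordering and a single hidden layer. It leaves open deeper networks, orderings optimized for the graph, and algorithms that interleave local moves. It also leaves open whether any polynomial width suffices in the spin-glass phase.
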